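# A short proof of the Dobrinen–Mijares theorem on metrically Baire sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobrinen and Mijares gave axioms under which Baire-measurable colorings of the projected spaces of a topological Ramsey space have monochromatic sets. Their theorem, exactly as printed, has a four-line proof, because the axioms contradict one another. We therefore also correct two clauses of the axioms, assuming nothing that the original proof does not use, and give a half-page proof of the resulting theorem. It needs neither closedness of the projected spaces nor the Baire category theorem, and it contains the classical results of Carlson–Simpson, Prömel–Voigt and Voigt.

## 1. Introduction

The main theorem of Dobrinen and Mijares is the following. The notation is recalled in Section 2. All references to [DM] are to the arXiv text.

**Theorem 1** ([DM, Theorem 3.3]). *Suppose that $(\mathcal R,\le,r,(\mathcal R_k)_{k<\omega},\circ,s)$ satisfies A.1–A.7, and that $\mathcal R$ and all $\mathcal R_k$ are metrically closed. For every $B\in\mathcal R$, every $k$ and every finite Baire-measurable coloring of $\mathcal R_k$, there is $A\le B$ such that $\mathcal R_k|A=\{A\circ X:X\in\mathcal R_k\}$ is monochromatic.*

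**Previous work.** The prototype is the dual Ramsey theorem of Carlson and Simpson [CS] for Borel colorings. Prömel and Voigt [PV] extended it to Baire-measurable colorings of parameter words and partial $G$-partitions. The vector space analogue is due to Voigt; see [To] and [DM, §5.4]. The only proof of the abstract theorem that I know is the one in [DM], which follows [PV]. The most concise version of that argument that I know is [DFSW, §3.1], for partitions.

**What is new.**

1. Section 3 proves Theorem 1 as printed, by showing that A.4 contradicts A.6(b),(c).
2. Section 4 proves the non-vacuous statement at which the proof in [DM] is aimed (Theorem 2). This proof does not use the contradiction.
3. Section 5 verifies the corrected axioms in the classical spaces. It also shows that measurability must be taken relative to $\mathcal R_k|B$, as it is in the proof in [DM].

The plan of the proof of Theorem 2 is due to Prömel and Voigt: first move inside a comeager set, then apply Ramsey's theorem. There are three simplifications.

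- **The construction decides no colors.** The proofs in [DM] and [DFSW] arrange, during the construction, that the color is a function of a prescribed finite approximation. We give each approximation the color of an arbitrary point of the comeager set extending it, and finish by continuity.
- **There are no substages.** Their inner recursion is replaced by the fact that continuous open maps pull dense open sets back to dense open sets.
- **Fewer hypotheses are used.** We need neither A.3, nor the surjectivity clause of A.7, nor closedness of $\mathcal R_k$, nor the Baire category theorem.

No lemma of [DM] is assumed. Like [DM], we use Ramsey's theorem for finite approximations. Its standard proof, which [DM] omits, is in the Appendix.

## 2. The axioms

We recall the parts of the axioms that we need.

The set $\mathcal R$ is nonempty and quasi-ordered by $\le$. Each $A\in\mathcal R$ has approximations $r_n(A)$, and $\mathcal{AR}_n$ is the range of $r_n$. For $a\in\mathcal{AR}_n$ put
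$$[a,B]=\{A\le B:r_n(A)=a\},\qquad \mathcal{AR}_n|B=\{r_n(A):A\le B\}.$$

**A.1.** $r_0(A)=\emptyset$. The sequence $(r_n(A))_n$ determines $A$. Each $r_n(A)$ determines $n$ and all $r_j(A)$ with $j<n$.

**A.2.** There is a quasi-order $\le_{\rm fin}$ on approximations in which each element has finitely many predecessors, and $A\le B$ if and only if $\forall n\,\exists m\ r_n(A)\le_{\rm fin}r_m(B)$.

Let $\operatorname{depth}_B(a)$ be the least $n$ with $a\le_{\rm fin}r_n(B)$. By A.2, the following set is finite:
$$F_{n,k}(B)=\{a\in\mathcal{AR}_k|B:\operatorname{depth}_B(a)=n\}.$$

**A.4.** If $a\in\mathcal{AR}_k$, $\operatorname{depth}_B(a)=n<\infty$ and $\mathcal O\subseteq\mathcal{AR}_{k+1}$, then for some $A\in[r_n(B),B]$ the set $r_{k+1}[a,A]$ is contained in $\mathcal O$ or disjoint from it.

*Closedness* of $\mathcal R$ means that every sequence $b_n\in\mathcal{AR}_n$ ($n\ge n_0$) with $r_n(b_{n+1})=b_n$ has a limit $A\in\mathcal R$, that is, $r_n(A)=b_n$. By A.2, the limit satisfies $A\le B$ if $b_n\in\mathcal{AR}_n|B$ for all large $n$.

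**A.5.** $(\mathcal R,\circ)$ is a semigroup acting on each of the nonempty sets $\mathcal R_k$, and $A\circ C\le A$.

**A.6.** For $X,Y\in\mathcal R_k$ and $A\in\mathcal R$:

- (a) The *approximations* $s(n,X)$, $n\ge k$, lie in $\mathcal{AR}_k$. If $k\ge1$, they all have the same restriction $r_{k-1}$.
- (b) For every $n\ge k$ we have $s(n,A\circ X)\in\mathcal{AR}_k|A$, and the depths of these elements in $A$ strictly increase.
- (c) If $s(n,X)=s(m,Y)$, then $n=m$ and $s(j,X)=s(j,Y)$ for $j<n$.
- (d) The approximations of $X$ determine $X$.

For $a,b\in\mathcal{AR}_k$, let $\langle a\rangle$ be the set of $X\in\mathcal R_k$ having $a$ as an approximation. Write $a<b$ if $a=s(m,X)$ and $b=s(n,X)$ for some $X\in\mathcal R_k$ and $m<n$. By (a) and (c), the relation $<$ is transitive, and for $k\ge1$
$$a<b\quad\Longrightarrow\quad\langle b\rangle\subseteq\langle a\rangle\ \text{ and }\ r_{k-1}(a)=r_{k-1}(b).\tag{1}$$
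The sets $\langle s(n,X)\rangle$, $n\ge k$, form a decreasing neighborhood base at $X$ for the metric topology of $\mathcal R_k$.

**A.7.** For $B\in\mathcal R$, $n\ge k$ and $a\in F_{n,k}(B)$, there is a map $b\mapsto b\circ a$ from $\mathcal{AR}_n|B$ to $\mathcal{AR}_k|B$ such that:

- (a) If $b\circ a<e\in\mathcal{AR}_k|B$, then $e=b'\circ a$ for some $b'>b$ in $\mathcal{AR}_n|B$.
- (b) If $b<b'$, then $b\circ a<b'\circ a$.
- (c) If $n>k$ and $X\in\langle a\rangle$, then $s(n,B\circ X)=r_n(B)\circ a$.

We allow these maps to depend on $B$.

## 3. The theorem as printed

**Proof of Theorem 1.** Let $\mathcal O=\{s(1,Y):Y\in\mathcal R_1\}$. By A.4 with $a=\emptyset$, there is $A$ such that $\mathcal{AR}_1|A$ is contained in $\mathcal O$ or disjoint from it. Take any $X\in\mathcal R_1$. By A.6(b), both $s(1,A\circ X)$ and $s(2,A\circ X)$ lie in $\mathcal{AR}_1|A$. The first is in $\mathcal O$, and by A.6(c) the second is not. So no structure satisfies the hypotheses, and the theorem holds. ∎

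The defect is not special to $k=1$. The same argument works for every $k\ge1$, with statement (R) below in place of A.4.

## 4. The corrected theorem

The contradiction arises because A.6(b) puts *every* approximation of $A\circ X$ in $\mathcal{AR}_k|A$. In the intended examples only a subsequence lies there. For the same reason, the index $n$ in A.7(c) cannot be exact. We replace these two clauses as follows.

**A.6(b′).** If $A\in\mathcal R$ and $X\in\mathcal R_k$, then $s(n,A\circ X)\in\mathcal{AR}_k|A$ for infinitely many $n$.

**A.7(c′).** If $A\le B$ and $X\in\mathcal R_k|B$, then for infinitely many $n$ there is $a\in F_{n,k}(B)$ with
$$A\circ X\in\langle r_n(A)\circ a\rangle\cap(\mathcal R_k|B).$$

Clause (b′) is a weakening of A.6(b). Clause (c′) is not a literal weakening of A.7(c), but it weakens the form in which [DM] uses that axiom. It is the displayed formula in the proof of [DM, Lemma 3.5], which is applied there for every $n>k$.

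**Theorem 2.** *Let $\mathcal R$ be closed and satisfy A.1, A.2, A.4 and A.5. Assume A.6(a),(b′),(c),(d) and A.7(a),(b),(c′) for all $k\ge1$. For every $B\in\mathcal R$, every $k\ge1$ and every finite Baire-measurable coloring $c$ of $\mathcal R_k|B$, there is $A\le B$ such that $\mathcal R_k|A$ is contained in one color class.*

The case $k=0$ is omitted because $\mathcal R_0$ is a single point in [DM]. We use the following form of Ramsey's theorem, proved in the Appendix.

**(R)** *For every $B\in\mathcal R$ and every finite coloring of $\mathcal{AR}_k$, there is $H\le B$ with $\mathcal{AR}_k|H$ monochromatic.*

**Proof of Theorem 2.** Put $Z=\mathcal R_k|B$ and $T_n=\mathcal{AR}_n|B$. Each color class agrees with an open subset of $Z$ outside a meager set. Hence there are dense open sets $U_k\supseteq U_{k+1}\supseteq\cdots$ in $Z$ such that the restriction of $c$ to $G=\bigcap_nU_n$ is continuous.

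*Step 1: moving inside $G$.* Call a subset of $T_n$ open if it is upward closed under $<$. The set
$$D_n=\{a\in T_k:\langle a\rangle\cap Z\subseteq U_n\}$$
is open by (1). It is also dense. Indeed, if $a\in T_k\setminus D_n$, then $\langle a\rangle$ meets $Z$, so it contains a point of $U_n$. By (b′), some approximation of that point above $a$ lies in $D_n$.

Axioms A.7(b) and A.7(a) say that each map $b\mapsto b\circ a$ is continuous and open. Therefore
$$E_n=\{b\in T_n: b\circ a\in D_n\text{ for all }a\in F_{n,k}(B)\}$$
is a finite intersection of dense open sets, and is dense.

Choose $b_k\in E_k$. Given $b_n\in E_n$, extend it to an element of $T_{n+1}$, and choose $b_{n+1}\in E_{n+1}$ equal to or above that element. By (1), $r_n(b_{n+1})=b_n$. Let $C\le B$ be the limit of the $b_n$.

For $X\in Z$, clause (c′) puts $C\circ X$ in infinitely many $U_n$, hence in $G$. So $B'=C\circ B$ satisfies $B'\le B$ and $\mathcal R_k|B'\subseteq G$.

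*Step 2: continuity.* Give each $a\in\mathcal{AR}_k$ any color that $c$ takes on $\langle a\rangle\cap G$, or an arbitrary color if this set is empty. By (R), choose $H\le B'$ such that all of $\mathcal{AR}_k|H$ has one color $i$. Put $A=H\circ B'$, so $A\le B$.

Let $Y\in\mathcal R_k|A$. Then $Y=H\circ X$ with $X\in\mathcal R_k|B'$, so (c′) gives $Y\in\mathcal R_k|B'\subseteq G$. By continuity, $c$ is constant on $\langle a\rangle\cap G$ for all sufficiently late approximations $a$ of $Y$. By (b′), one such $a$ lies in $\mathcal{AR}_k|H$. Hence $c(Y)=i$. ∎

## 5. The classical spaces

This section is not needed for either proof. It shows that Theorem 2 has the intended applications.

Let $L_n$ be one of the following sets of terms in the variables $x_j$, $j<n$.

1. *Parameter words:* the variables and $t\ge0$ constants.
2. *Partial partitions over a finite group:* the terms $gx_j$ with $g$ in the group, and a constant $\nu$ with $g\nu=\nu$.
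3. *Reduced echelon matrices:* the linear forms over a finite field.

For $1\le n\le\omega$, an *$n$-word* is a finite or infinite sequence from $L_n$ such that, for each $j<n$, its first entry outside $L_j$ exists and equals $x_j$. Let $w\cdot u$ be the result of substituting $u(j)$ for each $x_j$ in $w$.

Take $\mathcal R$ to be the $\omega$-words and $\mathcal R_k$ the infinite $k$-words. Let $A\le B$ mean that $A=B\cdot C$ for some $C\in\mathcal R$. For $n\ge1$, let $r_n(A)$ be the part of $A$ before the first entry $x_n$, so that $\mathcal{AR}_n$ consists of the finite $n$-words. The relation $\le_{\rm fin}$ is likewise given by substitution. It is classical that these spaces are closed and satisfy A.1–A.4; see [CS], [PV], [Ca] and [To, Chapter 5].

Let $A\circ X=A\cdot X$. Let $s(n,X)$, $n\ge k$, list in order the finite initial segments of $X$ that are $k$-words. Then $<$ is proper end-extension, and $\mathcal R_k$ has its usual product topology. Axioms A.5 and A.6(a),(c),(d) are immediate.

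For a word $u$ of finite length $m$, write $B[u]=r_m(B)\cdot u$. This word has depth $m$ in $B$, and $u$ can be read off from it at the first occurrences of the variables of $B$. Also $r_n(B\cdot C)=B[r_n(C)]$. Thus $u\mapsto B[u]$ is an isomorphism of $(\mathcal{AR}_n,<)$ onto $(\mathcal{AR}_n|B,<)$. For $a=B[u]\in F_{n,k}(B)$, define $b\circ a=b\cdot u$.

*A.7(a),(b).* Under these isomorphisms the map $b\mapsto b\circ a$ becomes $v\mapsto v\cdot u$. This acts entry by entry, which gives (b). The substitution $L_n\to L_k$ is onto, because each of $x_0,\dots,x_{k-1}$ is an entry of $u$. So entries appended to $v\cdot u$ lift to entries appended to $v$, which gives (a).

*A.6(b′) and A.7(c′).* Let $X\in\mathcal R_k$. For all large $n$, the first $n$ entries of $X$ form a $k$-word $u$. Then $A[u]\in\mathcal{AR}_k|A$ is an approximation of $A\cdot X$, which gives (b′). If $A=B\cdot C$, then $A\cdot X\in\mathcal R_k|B$, and $A[u]=r_n(A)\circ a$ for $a=B[u]\in F_{n,k}(B)$. This gives (c′).

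For $B=x_0x_1x_2\cdots$ we have $\mathcal R_k|B=\mathcal R_k$. So Theorem 2 gives the theorems of Carlson–Simpson, Prömel–Voigt and Voigt mentioned in Section 1. For Borel colorings of $\mathcal R_k$, it applies below every $B$.

**Measurability must be relative to $\mathcal R_k|B$.** Take parameter words with $t=0$, and let $B=x_0x_0x_1x_1x_2x_2\cdots$. Every $X\in\mathcal R_2|B$ satisfies $X(2j)=X(2j+1)$ for all $j$, so $\mathcal R_2|B$ is nowhere dense in $\mathcal R_2$.

There are at most continuum many sets $\mathcal R_2|A$ with $A\le B$, and each has size continuum. By transfinite recursion, choose two new points from each, and put exactly one of the two into a set $S$. Then $S$ splits every such $\mathcal R_2|A$. But $S\subseteq\mathcal R_2|B$ is nowhere dense, so it has the Baire property in $\mathcal R_2$.

Thus no axioms true of the Carlson–Simpson space can yield the conclusion below every $B$ from measurability in $\mathcal R_k$ alone. The proof in [DM] begins by taking $c$ Baire-measurable on $\mathcal R_k|B$, which is exactly the hypothesis of Theorem 2.

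## Appendix: proof of (R)

The statement is known; see [To] and [Mi, Theorem 3.4]. We give the usual induction on $k$, which uses only closedness, A.1, A.2 and A.4. The case $k=0$ is trivial.

Let $f$ be a finite coloring of $\mathcal{AR}_{k+1}$, and put $A_0=B$. Given $A_n$, only finitely many $a\in\mathcal{AR}_k$ have depth $n$ in $A_n$, and they keep that depth in every member of $[r_n(A_n),A_n]$. Finitely many applications of A.4 therefore give $A_{n+1}\in[r_n(A_n),A_n]$ such that $f$ is constant on $r_{k+1}[a,A_{n+1}]$ for each such $a$.

Let $A$ be the limit of the $r_n(A_n)$. Then $A\le A_n$ for all $n$. Each $a\in\mathcal{AR}_k|A$ has some finite depth $n$ in $A$, and this is also its depth in $A_n$. So $f$ has a constant value $g(a)$ on $r_{k+1}[a,A]$. Extend $g$ arbitrarily to $\mathcal{AR}_k$, and by induction choose $H\le A$ with $g$ constant on $\mathcal{AR}_k|H$. Since $f(r_{k+1}(C))=g(r_k(C))$ for all $C\le H$, the coloring $f$ is constant on $\mathcal{AR}_{k+1}|H$. ∎
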